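\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathrm U}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title{Complexity growth in random linear optical circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
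We study the unitary matrix implemented by $t$ layers of independent Haar distributed beam splitters on $n$ modes. For the one-dimensional brickwork, we prove that approximating it to inverse polynomial accuracy requires at least a constant times $n\min(\sqrt t,n)$ gates, even if gates may join arbitrary pairs of modes. At any nontrivial constant accuracy the same holds up to a factor $\log n$. This is the diffusive lower bound asked for by Shou, Iosue, Wang, Galitski and Gorshkov, and it confirms their prediction that the complexity saturates near depth $n^2$. A version for general graphs shows that the growth is linear in dimension at least three and on expanders. We also prove that the brickwork creates entanglement of order $\sqrt t$ from single photons and other non-Gaussian inputs, and that its output can be sampled classically in polynomial time up to depth of order $\log^2 n$. The lower bounds rest on estimates for random walks which attract each other through a common random environment.
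\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Brown and Susskind \cite{BS} conjectured that a generic quantum circuit cannot be compressed: the number of gates needed to reproduce it should grow linearly with its depth, until it reaches the value for a Haar distributed unitary. For random circuits on qubits, linear growth was proved for exact implementation in \cite{HFK}. Lower bounds which tolerate errors appear in \cite{CHH,Li}, among other works.

The same question arises for networks of beam splitters, which are the devices used in boson sampling \cite{AA}. Such a network is described by an $n\times n$ unitary matrix, built as a product of $2\times2$ blocks. Iosue et al.\ \cite{IEH} posed the problem of determining how its gate complexity, entanglement and sampling complexity depend on the depth. Photons in a random network move diffusively \cite{ZZ}, so the answers should differ from those for qubits.

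Indeed, Shou, Iosue, Wang, Galitski and Gorshkov \cite{SIW} showed that a random one-dimensional brickwork of depth $t$ \emph{can} be compressed, from about $nt$ gates to $O(n\sqrt{t\log t})$. Their lower bound, of order $n^2/\log n$, applies only from depth $Cn^5\log^3n$ onwards. After their Theorem 1.5 they ask for a matching diffusive lower bound, and they predict that saturation occurs near depth $n^2$.

In this paper we prove this lower bound at every depth (Theorems \ref{th:line} and \ref{th:graph}), which also gives the predicted saturation. We find that compressibility depends on the geometry: in dimension three or more, the circuit is optimal up to a constant factor until it saturates (Corollary \ref{cor:lattices}). We then turn to the other two questions of \cite{IEH}. We bound the entanglement from both sides for non-Gaussian inputs (Theorem \ref{th:ent}), and we find the depth up to which matrix product states simulate the brickwork efficiently (Theorem \ref{th:sim}).

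\subsection{Definitions}

We write $[n]=\{1,\dots,n\}$ and $\|\cdot\|$ for the Hilbert--Schmidt norm. For $A\subset[n]$, $\Pi_A$ is the coordinate projection of $\C^n$ onto $\C^A$. Positive constants $c,C,n_0$ may change from line to line. They may depend on parameters declared to be fixed, but never on $n$ or $t$.

\begin{definition}
An \emph{architecture} of depth $t$ is a sequence of partitions $\cP_1,\dots,\cP_t$ of $[n]$ into blocks of size one or two. The layer $L_s$ is block diagonal for $\cP_s$, and all blocks of all layers, called \emph{gates}, are independent Haar distributed unitaries. We set
$$U_s=L_s\cdots L_1,\qquad U=U_t.$$
The \emph{walk} of the architecture jumps at step $s$ to a uniform point of its current block of $\cP_s$.

The architecture has \emph{period} $J$ if $\cP_s$ depends only on $s$ modulo $J$. Its \emph{graph} then has the two-point blocks of $\cP_1,\dots,\cP_J$ as edges, and $\Delta$ denotes the Laplacian, $\langle\varphi,\Delta\varphi\rangle=\sum_{\{x,y\}\text{ edge}}(\varphi(x)-\varphi(y))^2$. In the \emph{brickwork}, the blocks of $\cP_s$ are the sets $\{x,x+1\}\cap[n]$ with $0\le x\le n$ and $x\equiv s \pmod 2$.
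\end{definition}

\begin{definition}
The \emph{complexity} $\cC_\e(U)$ is the least $m$ such that $\|U-V\|\le\e\sqrt n$ for some product $V$ of $m$ unitaries, each of which acts on two coordinates. The pairs of coordinates are arbitrary.
\end{definition}

Clearly $\cC_\e(U)\le nt$, and $\cC_\e(U)\le n^2$ by \cite{Reck}. The identity is at distance about $\sqrt{2n}$ from $U$, so the meaningful range is $\e<\sqrt2$.

\begin{definition}
Let $\Gamma(U)$ be the action of $U$ on the bosonic Fock space over $\C^n$, and let $\Psi=\bigotimes_x\psi_x$ be a product of unit vectors. For $A\subset[n]$, let $\rho_A$ be the reduced state of $\Gamma(U)\Psi$ on the modes in $A$. The \emph{R\'enyi entropies} are $S_\alpha=(1-\alpha)^{-1}\log\Tr\rho_A^\alpha$, extended by continuity to $\alpha=1,\infty$.
\end{definition}

The entropy $S_\alpha$ is nonincreasing in $\alpha$, and $S_\infty\ge S_2/2$. Let $a$ be the annihilation operator of one mode. We denote by $\sigma_x$ the reduced state of $\psi_x\otimes\psi_x$ on the difference mode $(a\otimes1-1\otimes a)/\sqrt2$, and we set
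$$\delta_x=1-\langle0|\sigma_x|0\rangle .$$
This number vanishes exactly when $\psi_x$ is a coherent state, and it equals $1/2$ for a single photon. For upper bounds we assume that, for some fixed $M\ge1$,
\begin{equation}\label{eq:H}
\|e^{za}\psi_x\|^2\le e^{M|z|^2}\qquad\text{for all } z\in\C,\ x\in[n].
\end{equation}
This holds for Fock states with at most $M$ photons, and for squeezed vacua with bounded squeezing.

\subsection{Results}

We begin with the brickwork at constant accuracy.

\begin{theorem}\label{th:line}
Fix $\e\in(0,\sqrt2)$. For the brickwork with $n\ge n_0$ and any $t\ge1$,
$$\P\left(\cC_\e(U)\le c\,\frac{n\min(\sqrt t,n)}{\log n}\right)\le e^{-cn}.$$
\end{theorem}

Thus the depth $n^5\log^3n$ and the range $\e<1/2$ of \cite[Theorem 1.5(ii)]{SIW} improve to $n^2$ and $\e<\sqrt2$. At their larger depth, the failure probability in \cite{SIW} is smaller than ours. The proof also shows that $U$ is within $L^2$ Wasserstein distance $\e$ of the Haar measure at depth $Cn^2\log(n/\e)$ (Corollary \ref{cor:wass}). The bound in \cite[Theorem 1.3]{SIW} is $Cn^3\log^2n\log(n/\e)$.

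The next theorem removes the logarithm at higher accuracy and applies to any periodic architecture. Define
\begin{equation}\label{eq:D}
\cD=\frac{n^2}{\Tr(1+t\Delta)^{-1}},\qquad\text{so that } n\le\cD\le n^2 .
\end{equation}

\begin{theorem}\label{th:graph}
Fix $J$. For any architecture of period $J$, with $n\ge n_0$ and $t\ge J$, and any $0<\e\le10^{-5}$,
$$\P\left(\cC_\e(U)\le c\,\cD\,\frac{\log(1/\e)}{\log(n/\e)}\right)\le Ce^{-c\max(\e^2n,\sqrt n)}.$$
\end{theorem}

Combining this with the spectral estimates of Lemma \ref{lem:spec} gives the following.

\begin{corollary}\label{cor:lattices}
Fix $J,d$ and $b>0$, and let $0<\e\le n^{-b}$, $n\ge n_0$, $t\ge J$. If the architecture has period $J$ and its graph is a box $\{1,\dots,m\}^d$, then with probability at least $1-Ce^{-c\sqrt n}$,
$$\cC_\e(U)\ge c\,n\times\begin{cases}\min(\sqrt t,\,n),&d=1,\\ \min(t/\log t,\,n),&d=2,\\ \min(t,\,n),&d\ge3.\end{cases}$$
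The last bound also holds on graphs whose spectral gap is bounded below by a fixed constant.
\end{corollary}

\begin{remark}
For $d\ge3$ and for expanders, this is sharp up to the constant. For $d=1$, $n^a\le t\le n^2$ and $\e=n^{-b}$ with $a,b>0$ fixed, the corollary and \cite[Theorem 1.5(i)]{SIW} give, with high probability,
$$c\,n\sqrt t\le\cC_\e(U)\le C\,n\sqrt{t\log t}.$$
We do not determine the power of the logarithm, here or for $d=2$.
\end{remark}

We now turn to entanglement. Given $A\subset[n]$, let $p_x$ be the probability that the walk started at $x$ lies in $A$ after $t$ steps.

\begin{theorem}\label{th:ent}
Consider any architecture, any $A\subset[n]$ and any product input.
\begin{enumerate}
\item We have
$$\E\,e^{-S_2}\le\exp\Big(-\frac1{80}\sum_x\delta_x\,p_x(1-p_x)\Big).$$
\item Fix $\alpha\in(0,1/2]$ and assume \eqref{eq:H}. Let $F$ be the set of modes whose input is not the vacuum. Then $S_\alpha\le C\min(|A|,n-|A|)$ and
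$$\E\,e^{cS_\alpha}\le\exp\Big(C\sum_{x\in F}\min(p_x,1-p_x)^{\alpha/5}\Big).$$
\end{enumerate}
\end{theorem}

Markov's inequality and Lemma \ref{lem:walk} turn this into a diffusive law.

\begin{corollary}\label{cor:ent}
Fix $\alpha\in(0,\infty]$ and a non-coherent state $\psi$ satisfying \eqref{eq:H}. Consider the brickwork with $t\ge2$, input $\psi^{\otimes n}$ and $A=\{1,\dots,k\}$. With $\Lambda=\min(\sqrt t,k,n-k)$,
$$\P\big(c\Lambda\le S_\alpha\le C\Lambda\big)\ge1-2e^{-c\Lambda}.$$
\end{corollary}

For squeezed inputs, $\E S_2\asymp\sqrt t$ before saturation was proved in \cite{SIW}, together with a high probability upper bound of order $\sqrt{t\log t}$. Other geometries are treated in \cite{SG,SV}. These works use the covariance matrix of a Gaussian state. Corollary \ref{cor:ent} also covers single photons, and it bounds the entropies with $\alpha<1$, which control approximation by matrix product states \cite{VC}.

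In the last theorem we count arithmetic operations on complex numbers, and a QR or singular value decomposition has cost polynomial in the size of the matrix. The algorithm receives the gates and the Fock coefficients of the $\psi_x$.

\begin{theorem}\label{th:sim}
Consider the brickwork with an input satisfying \eqref{eq:H}, and let $0<\e<1/2$. There is an algorithm which, in $(n/\e)^Ce^{C\sqrt t}$ operations, computes a matrix product state that is within distance $\e$ of $\Gamma(U)\Psi$ with probability at least $1-\e$ over $U$. On this event, the output photon numbers can be sampled at the same cost, up to total variation error $2\e$.

Conversely, let $t\ge2$ and take an input as in Corollary \ref{cor:ent}. With probability at least $1-2e^{-c\min(\sqrt t,n)}$, every normalized matrix product state having fidelity at least $1/2$ with $\Gamma(U)\Psi$ has bond dimension at least $\frac12e^{c\min(\sqrt t,n)}$.
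\end{theorem}

So polynomial bond dimension suffices exactly when $t=O(\log^2n)$. Earlier samplers for lossless shallow circuits \cite{Qi,OLFJ,NG} have cost exponential in the bandwidth or treewidth of $U$, or of an accurate truncation of $U$. When all modes are occupied they give polynomial time for $t=O(\log n)$. We make no claim about hardness at larger depth.

\subsection{Walks in a common random environment}

Consider the intensities $|(U_s)_{yx}|^2$, $y\in[n]$, of a single column. Each two-mode gate merges two of them and splits the total in a uniformly distributed ratio. For the brickwork this is the quenched law of the beta random walk in random environment \cite{BC}, with both parameters equal to one. As for any flow of random kernels \cite{LR}, its moments describe several walkers which are independent given the environment, and which attract each other once it is averaged out. Here they follow the particle dynamics of Kipnis, Marchioro and Presutti \cite{KMP}.

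We use this structure twice. The number of directions in which $U$ moves when its gates are perturbed is controlled by the collisions of two such walkers. The purity $e^{-S_2}$ involves many walkers, and conditioning on the environment writes its mean as the expectation of a product. The one- and two-photon walks already appear in \cite{ZZ,SIW,SV}.

\subsection{Outline of the proofs}

Section \ref{sec:contraction} adapts Oliveira's local contraction argument for Kac's walk \cite{Oli}. It gives a concentration inequality which is uniform in the depth, and an approximate invariance of the law of $U$, from which Theorem \ref{th:line} follows. Section \ref{sec:graph} proves Theorem \ref{th:graph} by perturbing the circuit with random phases at a sequence of scales. The idea of studying a product of rotations through the Gram matrix of its gate derivatives is used by Pillai and Smith \cite{PS} to bound mixing times.

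Sections \ref{sec:lower} and \ref{sec:upper} do not depend on the previous two. They prove the two parts of Theorem \ref{th:ent}, and Theorem \ref{th:sim}. Appendix \ref{app} contains the elementary estimates on walks and Laplacians.

\section{Contraction and the one-dimensional lower bound}\label{sec:contraction}

The goal of this section is Theorem \ref{th:line}. We show that multiplying $U$ by independent Haar blocks of size a small multiple of $\sqrt t$ hardly changes its law. The product is then too spread out to be close to a short circuit.

\subsection{Setup}

Equip the skew-Hermitian matrices with the inner product $\operatorname{Re}\Tr(H^*H')$, and let $\mathsf B_s$ be the orthogonal projection onto those which are block diagonal for $\cP_s$. For smooth $f$ on $\U(n)$, define
$$\langle\nabla f(X),H\rangle=\frac{d}{du}f(e^{uH}X)\Big|_{u=0},\qquad P_sf(X)=\E f(L_sX).$$
Then $\E f(UX)=P_1\cdots P_tf(X)$. By invariance of the Haar measure, $P_sf$ has zero derivative in the direction $\mathsf B_sH$. Hence
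\begin{equation}\label{eq:grad}
\langle\nabla P_sf(X),H\rangle=\E\big\langle\nabla f(L_sX),\,L_s(H-\mathsf B_sH)L_s^*\big\rangle .
\end{equation}

We use one external estimate \cite[Theorem 15]{MM}: the Haar measure on $\U(\ell)$ satisfies a logarithmic Sobolev inequality with constant $6/\ell$ for the Hilbert--Schmidt metric. By tensorization, so does the Haar measure on any product of unitary groups of sizes at least $\ell$. Lipschitz functions can be smoothed by convolution on the group, so we treat them as smooth.

\begin{lemma}\label{lem:conc}
There is a universal $c>0$ such that, for any architecture and any $1$-Lipschitz $f$,
$$\P\big(|f(U)-\E f(U)|\ge r\big)\le2e^{-cr^2}.$$
\end{lemma}

\begin{proof}
Let $g>0$ be smooth. The logarithmic Sobolev inequality for the layer $L_s$ reads
$$P_s(g\log g)-P_sg\log P_sg\le C_0P_s\big(\|\mathsf B_s\nabla g\|^2/g\big),$$
with $C_0$ universal. Since $\mathsf B_s$ commutes with conjugation by $L_s$, \eqref{eq:grad} and the Cauchy--Schwarz inequality give
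$$\|\nabla P_sg\|^2/P_sg\le P_s\big(\|(1-\mathsf B_s)\nabla g\|^2/g\big).$$
Set $\Xi(g)=C_0\|\nabla g\|^2/g-g\log g$. The two inequalities combine into $\Xi(P_sg)\le P_s\Xi(g)$. Iterating and evaluating at the identity,
$$\E[g\log g]-\E g\log\E g\le C_0\,\E\big[\|\nabla g\|^2/g\big],$$
where $g=g(U)$. Herbst's argument concludes the proof.
\end{proof}

Let $\nu_t(x,y)$ be the probability that two independent walks started at $x$ and $y$ do not \emph{meet}. This means that for no $s\le t$ do they lie in the same block of $\cP_s$ just before step $s$. In particular $\nu_t(x,x)=0$.

\begin{lemma}\label{lem:inv}
Let $W$ be independent of $U$ and Haar distributed among the unitaries which are block diagonal for some partition of $[n]$. Let $\nu$ be the maximum of $\nu_t(x,y)$ over $x,y$ in the same part. For any $1$-Lipschitz $f$,
$$|\E f(UW)-\E f(U)|\le\pi\sqrt{n\nu}.$$
\end{lemma}

\begin{proof}
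Condition on $W$ and write $W=e^H$, with $H$ block diagonal and $\|H\|\le\pi\sqrt n$. Set $H_0=H$ and $H_s=L_s(H_{s-1}-\mathsf B_sH_{s-1})L_s^*$. Iterating \eqref{eq:grad},
$$\Big|\frac d{du}\E f(Ue^{uH})\Big|=\big|\E\langle\nabla f(Ue^{uH}),H_t\rangle\big|\le\big(\E\|H_t\|^2\big)^{1/2}.$$
Suppose that $x$ and $y$ belong to the blocks $b$ and $b'$ of $\cP_s$. If $b=b'$, then $(H_s)_{xy}=0$. Otherwise the two gates are independent, and the conditional mean of $|(H_s)_{xy}|^2$ is the average of $|(H_{s-1})_{x'y'}|^2$ over $b\times b'$. These are the transitions of two independent walks killed when they meet. Therefore
$$\E\|H_t\|^2=\sum_{x,y}|H_{xy}|^2\nu_t(x,y)\le\pi^2n\nu ,$$
and we integrate over $u\in[0,1]$.
\end{proof}

\begin{corollary}\label{cor:wass}
For the brickwork, the $L^2$ Wasserstein distance between the law of $U$ and the Haar measure is at most $C\sqrt n\,e^{-ct/n^2}$.
\end{corollary}

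\begin{proof}
Take $W$ Haar distributed on $\U(n)$. Lemma \ref{lem:inv}, Lemma \ref{lem:walk}(1) and Kantorovich duality give the bound for the $L^1$ distance $\mathcal W_1$. The diameter of $\U(n)$ is $2\sqrt n$, so $\mathcal W_2^2\le2\sqrt n\,\mathcal W_1$.
\end{proof}

\subsection{Counting circuits}

\begin{lemma}\label{lem:net}
Let $m\le n^2$ and $0<\delta<1$. There is a set $\cN\subset\U(n)$ with $\log|\cN|\le Cm\log(n/\delta)$, such that every product of at most $m$ two-mode unitaries is within $\delta\sqrt n$ of $\cN$.
\end{lemma}

\begin{proof}
Pad the product with identities. Each factor is specified by one of at most $n^2$ pairs and by an element of $\U(2)$. Replace the latter by a point of a $(\delta/m)$-net, which has at most $(Cm/\delta)^4$ points. The errors add up to at most $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:line}]
Let $\kappa\in(0,1)$ be small and $\ell=\min(\lceil\kappa\sqrt t\rceil,n)$. Partition $[n]$ into intervals with lengths between $\ell$ and $2\ell-1$, and let $W$ be as in Lemma \ref{lem:inv}. Points of the same interval are at distance at most $2\kappa\sqrt t$, so $\nu\le C\kappa$ by Lemma \ref{lem:walk}(1).

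Let $\cN\subset\U(n)$ satisfy $\log|\cN|\le\kappa n\ell$, and set $f=\dist(\cdot,\cN)$. Given $U$, the function $W\mapsto\operatorname{Re}\Tr(V^*UW)$ is centered and $\sqrt n$-Lipschitz. It is therefore subgaussian with variance parameter $Cn/\ell$. For $n\ge1/\kappa$ this gives
$$\E\max_{V\in\cN}|\operatorname{Re}\Tr(V^*UW)|\le C\sqrt{(n/\ell)\log(2|\cN|)}\le C\sqrt\kappa\,n .$$
We have $\|UW-V\|^2=2n-2\operatorname{Re}\Tr(V^*UW)$, and $\sqrt{1-y}\ge1-|y|$ for $|y|\le1$. Hence $\E f(UW)\ge(\sqrt2-C\sqrt\kappa)\sqrt n$. By Lemma \ref{lem:inv}, the same holds for $\E f(U)$ with a larger universal $C$.

Set $\delta=(\sqrt2-\e)/3$ and fix $\kappa$ such that $C\sqrt\kappa\le\delta$. For $m=\lfloor cn\ell/\log n\rfloor$ with $c$ small, the set $\cN$ of Lemma \ref{lem:net} satisfies $\log|\cN|\le\kappa n\ell$. If $\cC_\e(U)\le m$, then
$$f(U)\le(\e+\delta)\sqrt n\le\E f(U)-\delta\sqrt n .$$
Lemma \ref{lem:conc} bounds the probability of this event. Finally, $\ell\ge\kappa\min(\sqrt t,n)$.
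\end{proof}

\section{The lower bound on general graphs}\label{sec:graph}

This section is devoted to Theorem \ref{th:graph}, and we work under its assumptions on the architecture. We will deduce it from the following statement, which does not refer to any gate set.

\begin{proposition}\label{prop:entropy}
Let $n\ge n_0$ and $0<\e\le10^{-4}$. If $\cN\subset\U(n)$ and $\log|\cN|\le c\,\cD\log(1/\e)$, then
$$\P\big(\dist(U,\cN)\le\e\sqrt n\big)\le Ce^{-c\e^2n}.$$
\end{proposition}

\subsection{Collisions of two walkers}

\begin{lemma}\label{lem:coll}
We have
$$Z:=\sum_{1\le r\le s\le t}\ \sum_{x,y}\E\big|(U_sU_r^*)_{yx}\big|^4\le Ct^2\Tr(1+t\Delta)^{-1}.$$
\end{lemma}

\begin{proof}
\textbf{Step 1: the two-photon chain.} The symmetric square of $\C^n$ has an orthonormal basis indexed by multisets $\{x,y\}$. We identify real functions on multisets with diagonal operators, and use the counting measure.

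Call two multisets $s$-equivalent if they have the same number of points in each block of $\cP_s$. Each class spans an irreducible representation of the group in which $L_s$ is Haar distributed. By Schur's lemma, averaging a diagonal operator $f$ over conjugation by $L_s$ gives $\mathsf A_sf$, where $\mathsf A_s$ is the orthogonal projection that averages over each class.

Let $\chi$ be the indicator of the multisets $\{x,x\}$. Since $|V_{yx}|^4=|\langle e_y^{\otimes2},V^{\otimes2}e_x^{\otimes2}\rangle|^2$, the inner sum in $Z$ equals $\langle\chi,\mathsf A_s\cdots\mathsf A_{r+1}\chi\rangle$. Thus
$$Z=\sum_{s=1}^t\langle\chi,f_s\rangle,\qquad\text{where } f_0=0,\quad f_s=\mathsf A_sf_{s-1}+\chi\ge0 .$$

\textbf{Step 2: an energy estimate.} Set $d_s=\|(1-\mathsf A_s)f_{s-1}\|$. Expanding $\|f_s-\chi\|^2=\|f_{s-1}\|^2-d_s^2$ and using $\|\chi\|^2=n$ gives
$$\|f_s\|^2-\|f_{s-1}\|^2+d_s^2+n=2\langle\chi,f_s\rangle .$$
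Summing over $s$, and using $\|f_s-f_{s-1}\|^2\le2(d_s^2+n)$, we get
\begin{equation}\label{eq:energy}
\max_s\|f_s\|^2\le2Z,\qquad\sum_sd_s^2\le2Z,\qquad\sum_s\|f_s-f_{s-1}\|^2\le4Z .
\end{equation}
Let $\mathcal E(f)=\sum_{i=1}^J\|(1-\mathsf A_i)f\|^2$. As $t\ge J$, for each $s\in[t]$ and $i\in[J]$ there is $r\in[t]$ with $r\equiv i\pmod J$ and $|r-s|<J$. Then $\|(1-\mathsf A_i)f_s\|\le d_r+\|f_s-f_{r-1}\|$, and the last difference is a sum of at most $J$ consecutive increments. Hence \eqref{eq:energy} implies
\begin{equation}\label{eq:energy2}
\sum_{s=1}^t\big(\mathcal E(f_s)+t^{-1}\|f_s\|^2\big)\le CZ .
\end{equation}

\textbf{Step 3: comparison with the graph.} Let $G=(\Delta+t^{-1})^{-1}$. Every $\varphi:[n]\to\mathbb R$ satisfies $\varphi(x)^2\le G_{xx}\langle\varphi,G^{-1}\varphi\rangle$. Apply this to $\varphi_x(y)=f(\{x,y\})$.

If $\{y,y'\}$ is a block of $\cP_i$, then $\{x,y\}$ and $\{x,y'\}$ are $i$-equivalent, and classes have at most four elements. Therefore $\sum_x\langle\varphi_x,\Delta\varphi_x\rangle\le C\mathcal E(f)$. Also $\sum_x\|\varphi_x\|^2\le2\|f\|^2$. By Cauchy--Schwarz,
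$$\langle\chi,f\rangle^2=\Big(\sum_x\varphi_x(x)\Big)^2\le C\Tr G\,\big(\mathcal E(f)+t^{-1}\|f\|^2\big).$$
With \eqref{eq:energy2} we obtain $Z^2\le t\sum_s\langle\chi,f_s\rangle^2\le Ct\,Z\Tr G$. Since $\Tr G=t\Tr(1+t\Delta)^{-1}$, this is the claim.
\end{proof}

\subsection{Perturbation by random phases}

Let $\xi_{s,x}$ be independent standard real Gaussians, independent of the circuit. For $0<r\le1$, the \emph{perturbation of size $r$} replaces each $L_s$ by $D_sL_s$, where $D_s=\operatorname{diag}(e^{ir\xi_{s,x}/\sqrt t})$. It preserves the law of the circuit, and it replaces $U$ by $UW$, where
$$W=(U_t^*D_tU_t)\cdots(U_1^*D_1U_1).$$
Define the Hermitian matrix
$$X=t^{-1/2}\sum_{s,x}\xi_{s,x}\,u_{s,x}u_{s,x}^*,\qquad u_{s,x}=U_s^*e_x .$$
Given the circuit, $X$ is a centered Gaussian vector. Its covariance operator $\Sigma$ satisfies $\Tr\Sigma=n$, and
$$T:=\Tr\Sigma^2=t^{-2}\sum_{s,x,s',y}|\langle u_{s,x},u_{s',y}\rangle|^4 .$$
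By Lemma \ref{lem:coll} and \eqref{eq:D},
\begin{equation}\label{eq:T}
\E T\le2Z/t^2\le Cn^2/\cD .
\end{equation}

\begin{lemma}\label{lem:phase}
Conditionally on the circuit, and for any fixed matrix $Y$,
$$\E\|W-1\|^2\le r^2n,\qquad\E\|W-1-irX\|^2\le r^4n,\qquad\P\big(\|X-Y\|\le\tfrac12\sqrt n\big)\le e^{-n^2/(8T)}.$$
\end{lemma}

\begin{proof}
The factors of $W$ are independent, and each has mean $e^{-r^2/(2t)}$ times the identity. Hence
$$\E W=e^{-r^2/2},\qquad\E[\xi_{s,x}W]=irt^{-1/2}e^{-r^2/2}\,u_{s,x}u_{s,x}^* .$$
The first identity gives $\E\|W-1\|^2=2n(1-e^{-r^2/2})\le r^2n$. Together they show that $W=e^{-r^2/2}(1+irX)+R$, where $R$ is orthogonal in $L^2$ to all affine functions of $\xi$. Since $\|W\|^2=n$ and $\E\|1+irX\|^2=(1+r^2)n$,
$$\E\|W-1-irX\|^2=\big(1-e^{-r^2}(1+r^2)\big)n+(1-e^{-r^2/2})^2(1+r^2)n\le r^4n .$$
For the last bound we may replace $Y$ by its Hermitian part. For $\theta>0$, a Gaussian integration gives
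$$\E e^{-\theta\|X-Y\|^2}\le\det(1+2\theta\Sigma)^{-1/2}\le e^{-\theta n+\theta^2T}.$$
Apply Markov's inequality with $\theta=n/(4T)$.
\end{proof}

\subsection{Iterating over scales}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Let $\eta=1/100$ and $r_j=\eta^j$. Let $k$ be the largest integer with $\eta r_k\ge\e$, so that $k\ge1$ and $k\ge c\log(1/\e)$. Starting from the random circuit, apply independent perturbations of sizes $r_1,\dots,r_k$ in succession. Let $U^{(j)}=U^{(j-1)}W_j$ be the resulting unitaries, and let $X_j,T_j$ be the quantities attached to step $j$. Each intermediate circuit has the law of the original one. We write $\mathcal F_j$ for the $\sigma$-algebra generated by everything up to step $j$.

\textbf{Step 1: most scales are good.} Define
$$e_j=\big\|(U^{(j-1)})^*U^{(k)}-1-ir_jX_j\big\|\le\|W_j-1-ir_jX_j\|+\sum_{l>j}\|W_l-1\| .$$
Lemma \ref{lem:phase} gives $\E e_j\le3\eta r_j\sqrt n$. Call $j$ \emph{good} if $e_j\le48\eta r_j\sqrt n$ and $T_j\le16\,\E T$. Each $j$ fails to be good with probability at most $1/8$. So with probability at least $3/4$, at least $k/2$ indices are good.

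\textbf{Step 2: small balls.} Fix $V\in\cN$, and suppose that $\|U^{(k)}-V\|\le2\e\sqrt n$. For good $j$ we have
$$\|(U^{(j-1)})^*V-1-ir_jX_j\|\le50\eta r_j\sqrt n=\tfrac12r_j\sqrt n .$$
Thus the event
$$A_j=\Big\{T_j\le16\,\E T,\quad\Big\|X_j-\frac{(U^{(j-1)})^*V-1}{ir_j}\Big\|\le\tfrac12\sqrt n\Big\}\in\mathcal F_j$$
occurs. Both $T_j$ and $U^{(j-1)}$ are $\mathcal F_{j-1}$-measurable. Lemma \ref{lem:phase} and \eqref{eq:T} therefore give $\P(A_j\mid\mathcal F_{j-1})\le e^{-c_1\cD}$ for a constant $c_1>0$. Summing over subsets of indices, at least $k/2$ of the $A_j$ occur with probability at most $2^ke^{-c_1\cD k/2}$.

\textbf{Step 3: conclusion.} A union bound over $V$ yields
$$\P\big(\dist(U,\cN)\le2\e\sqrt n\big)\le\tfrac14+|\cN|\,2^ke^{-c_1\cD k/2}.$$
Since $\cD\ge n$, this is less than $1/2$ if $n_0$ is large and the constant $c$ in the hypothesis on $\cN$ is small. So the median of the $1$-Lipschitz function $\dist(U,\cN)$ is at least $2\e\sqrt n$. By Lemma \ref{lem:conc}, the median and the mean differ by at most a universal constant, and the same lemma gives the result.
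\end{proof}

\begin{proof}[Proof of Theorem \ref{th:graph}]
Suppose first that $\e\ge n^{-1/4}$. Take $m=\lfloor c\,\cD\log(1/\e)/\log(n/\e)\rfloor$, and let $\cN$ be given by Lemma \ref{lem:net} with $\delta=\e$. If $\cC_\e(U)\le m$, then $\dist(U,\cN)\le2\e\sqrt n$. For $c$ small, Proposition \ref{prop:entropy} applies with $2\e$ in place of $\e$ and proves the claim.

If $\e<n^{-1/4}$, use $\cC_\e\ge\cC_{n^{-1/4}}$. The ratio $\log(1/\e)/\log(n/\e)$ is always at most $1$, and it equals $1/5$ at $\e=n^{-1/4}$.
\end{proof}

\section{The lower bound on entanglement}\label{sec:lower}

We prove Theorem \ref{th:ent}(1). We first express the mean purity through a random environment, and then compare this environment with its mean by a supermartingale.

\subsection{A formula for the purity}

List the two-mode gates in the order in which they act, as $1,\dots,m$. One-mode gates will play no role. Let $\beta_1,\dots,\beta_m$ be independent and uniform on $[-1,1]$.

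We define vectors $q^{(j)}\in[0,1]^n$ backwards in $j$, starting from $q^{(m)}=\mathbf 1_A$. If gate $j$ acts on $\{x,y\}$, then $q^{(j-1)}$ is obtained from $q^{(j)}$ by replacing both coordinates $q_x,q_y$ with
\begin{equation}\label{eq:q}
\frac{q_x+q_y}2+\beta_j\frac{q_x-q_y}2 .
\end{equation}
Define $p^{(j)}$ in the same way with all $\beta_j=0$, so that $p^{(0)}=p$. One may read $q_x^{(0)}$ as the quenched probability of going from $x$ to $A$ in the environment $(\beta_j)$.

\begin{lemma}\label{lem:purity}
Let $N$ be the photon number and $G_x(z)=\Tr(\sigma_xz^N)$. Then
$$\E e^{-S_2}=\E\prod_xG_x\big(1-2q_x^{(0)}\big)\le\E\exp\Big(-4\sum_x\delta_x\,q_x^{(0)}(1-q_x^{(0)})\Big).$$
\end{lemma}

\begin{proof}
The purity $\Tr\rho_A^2$ is the expectation, in two copies of the output, of the operator which exchanges the copies on $A$. We pass to sum and difference modes, as in \cite{DPSZ}. The exchange at one site becomes the parity of its difference mode, and $\Gamma(U)\otimes\Gamma(U)$ acts as $\Gamma(U)$ on each of the two families of modes. Hence
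$$\Tr\rho_A^2=\Tr\Big[\Big(\bigotimes_x\sigma_x\Big)\,\Gamma(U)^*\prod_x\big(1-2q^{(m)}_x\big)^{N_x}\,\Gamma(U)\Big].$$
The group $\U(2)$ acts irreducibly on the $k$-photon space of two modes. For a Haar gate $g$ on $\{x,y\}$, the mean of $\Gamma(g)^*z^{N_x}w^{N_y}\Gamma(g)$ on this space is therefore the scalar
$$\frac1{k+1}\sum_{l=0}^kz^lw^{k-l}=\int_0^1\big(\theta z+(1-\theta)w\big)^k\,d\theta .$$
This is the update \eqref{eq:q}. One-mode gates commute with the $N_x$. Averaging the gates from last to first proves the identity.

The vector $\psi_x\otimes\psi_x$ is invariant under exchange, so $\sigma_x$ is supported on even photon numbers. Thus $0\le G_x(z)\le1-\delta_x+\delta_xz^2$ on $[-1,1]$, which gives the inequality.
\end{proof}

\subsection{A supermartingale}

\begin{proof}[Proof of Theorem \ref{th:ent}(1)]
Define deterministic weights forwards in $j$. Set $w^{(0)}=(\delta_x)$, and obtain $w^{(j)}$ from $w^{(j-1)}$ by replacing the two coordinates of gate $j$ with their average $\bar w\in[0,1]$. Let
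$$Y_j=\sum_xw^{(j)}_x\,h\big(q^{(j)}_x,p^{(j)}_x\big),\qquad h(q,p)=5q(1-q)-(q-p)^2-\tfrac12p(1-p).$$
Then $Y_m=0$.

Suppose that gate $j$ acts on $\{x,y\}$. Let $\bar q$ and $u$ be the average and the difference of $q^{(j)}_x,q^{(j)}_y$, and let $\bar p$ and $v$ be the same quantities for $p^{(j)}$. In $Y_j$ the two sites have the same weight $\bar w$. In $Y_{j-1}$ they have the same value of $h$, and their weights add up to $2\bar w$. Expanding the squares, we find $Y_{j-1}-Y_j=\bar w\,\zeta$, where
$$\zeta=\beta_ju\big[5(1-2\bar q)-2(\bar q-\bar p)\big]+\big(\tfrac52-3\beta_j^2\big)u^2+\tfrac12(u-v)^2-\tfrac14v^2 .$$
Condition on $\beta_{j+1},\dots,\beta_m$. Since $\E\beta_j^2=1/3$ and $v^2\le2(u-v)^2+2u^2$, the mean of $\zeta$ is at least $u^2$. Moreover $\zeta$ ranges in an interval of length at most $17|u|$. By Hoeffding's lemma, the conditional mean of $e^{-\bar w\zeta/40}$ is at most
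$$\exp\Big(-\frac{\bar wu^2}{40}+\frac{289\,\bar w^2u^2}{8\cdot40^2}\Big)\le1 .$$
It follows that $\E e^{-Y_0/40}\le1$. Since $h(q,p)\le5q(1-q)-\frac12p(1-p)$, we obtain
$$\E\exp\Big(-\frac18\sum_x\delta_x\,q^{(0)}_x(1-q^{(0)}_x)\Big)\le\exp\Big(-\frac1{80}\sum_x\delta_x\,p_x(1-p_x)\Big).$$
Lemma \ref{lem:purity} completes the proof.
\end{proof}

\section{The upper bound on entanglement and classical simulation}\label{sec:upper}

In this section we assume \eqref{eq:H}. We fix $\alpha\in(0,1/2]$ and set $\gamma=\alpha/5$ and $Q=U^*\Pi_AU$. We use several times that $\Tr|\cdot|^\tau$ is subadditive for $0<\tau\le1$ \cite{Mc}.

\subsection{A deterministic bound}

An orthogonal projection $\Pi$ of $\C^n$ factorizes the Fock space into the Fock spaces over its range and its kernel. The entropy $S_\alpha$ is that of $\Psi$ for the factorization given by $Q$.

Let $N_1,\dots,N_n$ be the photon numbers in any orthonormal basis of modes, with annihilation operators $b_1,\dots,b_n$, and let $0\le\kappa_i\le1/(2M)$. Recall that $(1+\kappa)^{b^*b}=\sum_k\kappa^k(b^*)^kb^k/k!$. With independent complex Gaussians $z_i$ of variances $\kappa_i$, this and \eqref{eq:H} give
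\begin{equation}\label{eq:weight}
\Big\|\prod_i(1+\kappa_i)^{N_i/2}\Psi\Big\|^2=\E\big\|e^{\sum_iz_ib_i}\Psi\big\|^2\le\E e^{M\sum_i|z_i|^2}\le\exp\Big(2M\sum_i\kappa_i\Big).
\end{equation}
The first inequality holds because $\sum_iz_ib_i=\sum_xz'_xa_x$ for a vector $z'$ with the same norm as $z$.

\begin{lemma}\label{lem:det}
If $\Psi$ is a product vector for the factorization given by $\Pi$, then $S_\alpha\le C\Tr|Q-\Pi|^{2\gamma}$.
\end{lemma}

\begin{proof}
By Jordan's lemma on two projections, $\C^n$ is an orthogonal sum of subspaces $E_j$ invariant under $\Pi$ and $Q$. Each is a line, or a plane on which both projections have rank one. Let $s_j\le1$ be the operator norm of $Q-\Pi$ on $E_j$. Let $K_j$ be the identity of the Fock space over $E_j$, viewed as a map from the factorization given by $\Pi$ to that given by $Q$.

Call an operator \emph{local} if it is a tensor product of two contractions. We claim that $K_j$ is a local operator plus, for each $N\ge1$, a combination of at most $(N+1)^2$ local operators supported on the $N$-photon space, with coefficients of modulus at most $2Ns_j$.
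\begin{itemize}
\item On a line with $s_j=0$, $K_j$ is itself local.
\item On a line with $s_j=1$, $K_j$ moves the mode to the other factor. It is a sum over $N\ge0$ of one matrix unit in the number bases, and each of these is local.
\item On a plane, choose eigenbases of $\Pi$ and $Q$ which differ by a rotation of angle $\theta=\arcsin s_j\le2s_j$. In the associated number bases, $K_j$ has the matrix $\exp(\theta(b_1^*b_2-b_1b_2^*))$. On the $N$-photon space this differs from the identity matrix by at most $N\theta$ in operator norm. The identity matrix is local, and we expand the difference into matrix units.
\end{itemize}

Set $\kappa_j=s_j^{2\gamma}/(2M)$. Let $D_j$ act as $(1+\kappa_j)^{N/2}$ on the $N$-photon space over $E_j$, and let $D=\bigotimes_jD_j$. Then $D\Psi$ is again a product vector for $\Pi$, and $\log\|D\Psi\|\le C\sum_js_j^{2\gamma}$ by \eqref{eq:weight}.

Expand $\big(\bigotimes_jK_jD_j^{-1}\big)D\Psi$ using the claim. Every term is a product vector for $Q$, that is, it has Schmidt rank at most one. Subadditivity with $\tau=2\alpha$ gives
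$$\Tr\rho_A^\alpha\le\|D\Psi\|^{2\alpha}\prod_j\Big(1+\sum_{N\ge1}(N+1)^2(2Ns_j)^{2\alpha}(1+\kappa_j)^{-\alpha N}\Big).$$
The sum over $N$ vanishes if $s_j=0$. Otherwise it is at most $Cs_j^{2\alpha}\kappa_j^{-4}\le C's_j^{2\gamma}$, because $2\alpha-8\gamma=2\gamma$. We conclude by taking logarithms.
\end{proof}

\subsection{Averaging over the circuit}

We write $Q_I$ for the principal submatrix of $Q$ indexed by $I$. The first part of the next proof is a form of the negative correlation inequality for symmetric exclusion \cite[Chapter VIII]{Lig}.

\begin{lemma}\label{lem:minor}
For every $I\subset[n]$, we have $\E\exp\big((\log2)\Tr Q_I^\gamma\big)\le\exp\big(C\sum_{x\in I}p_x^\gamma\big)$.
\end{lemma}

\begin{proof}
We first show, by induction on the number of gates, that $\E\det Q_I\le\prod_{x\in I}p_x$ for all $I$. With no gates there is equality. Otherwise write $Q=g^*\tilde Qg$, where $g$ is the first gate, and let $\tilde p$ be the vector associated with $\tilde Q$. A one-mode gate changes nothing, so suppose that $g$ acts on $\{x,y\}$. Then $p_x=p_y=(\tilde p_x+\tilde p_y)/2$.

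If $I$ contains both points or neither, then $\det Q_I=\det\tilde Q_I$, and we use $\tilde p_x\tilde p_y\le p_xp_y$. If $I$ contains $x$ but not $y$, let $I'=(I\setminus\{x\})\cup\{y\}$. The exterior power of $g$ maps the basis vector $e_I$ to $g_{xx}e_I\pm g_{yx}e_{I'}$. Hence the mean of $\det Q_I$ over $g$ is $(\det\tilde Q_I+\det\tilde Q_{I'})/2$, and the induction hypothesis applies.

Expanding in principal minors now gives $\E\det(1+\omega Q_I)\le\prod_{x\in I}(1+\omega p_x)$ for $\omega\ge0$. Let $\mu(d\omega)=\gamma\omega^{-1-\gamma}d\omega$, a probability measure on $[1,\infty)$, and set $\phi(y)=\int\log(1+\omega y)\,\mu(d\omega)$. H\"older's inequality yields
$$\log\E e^{\Tr\phi(Q_I)}\le\int\log\E\det(1+\omega Q_I)\,\mu(d\omega)\le\sum_{x\in I}\phi(p_x).$$
Finally, $(\log2)\,y^\gamma\le\phi(y)\le Cy^\gamma$ on $[0,1]$. For the lower bound restrict to $\omega\ge1/y$, and for the upper bound change variables to $\omega y$.
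\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ent}(2)]
The choices $\Pi=0$ and $\Pi=1$ in Lemma \ref{lem:det} give $S_\alpha\le C\min(|A|,n-|A|)$.

For the second bound, let $I_+=\{x\in F:p_x>1/2\}$ and $I_-=F\setminus I_+$. Let $Q'=Q_{F^c}$, and let $\Pi'$ be its spectral projection for $(1/2,1]$. Take $\Pi=\Pi_{I_+}+\Pi'$. The modes outside $F$ are in the vacuum, which is a product vector in every basis, so Lemma \ref{lem:det} applies. Write $Q-\Pi=X+Y$, where
$$X=(Q-\Pi)\Pi_F=Q\Pi_{I_-}-(1-Q)\Pi_{I_+},\qquad Y=(Q-\Pi)\Pi_{F^c}.$$
On $\C^{F^c}$ we have
$$Y^*Y=\min(Q',1-Q')\le2(Q'-Q'^2)=2\,\Pi_{F^c}XX^*\Pi_{F^c}.$$
Hence $\Tr|Y|^{2\gamma}\le2\Tr|X|^{2\gamma}$, and by subadditivity
$$S_\alpha\le C\big(\Tr Q_{I_-}^\gamma+\Tr(1-Q)_{I_+}^\gamma\big).$$
Apply Lemma \ref{lem:minor} to the first term, and to the second with $A^c$ in place of $A$. The Cauchy--Schwarz inequality concludes the proof.
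\end{proof}

\subsection{The algorithm}

We use the gate-by-gate matrix product state method of Vidal \cite{Vid}, with truncation replaced by soft thresholding as in Bachmayr and Schneider \cite{BaS}.

For $\tau>0$, let $\mathcal S_k$ replace each Schmidt coefficient $\lambda$ of a vector, across the cut between $k$ and $k+1$, by $(\lambda-\tau)_+$. This map is $1$-Lipschitz \cite{BaS}, since it is the identity minus the nearest point projection onto a closed convex set, the operator norm ball of radius $\tau$. The vector $\mathcal S_k\varphi$ can be obtained from $\varphi$ by an operator acting only on the left of the cut, and also by one acting only on the right. So $\mathcal S_k$ does not increase the Schmidt rank at any other cut.

\begin{proof}[Proof of Theorem \ref{th:sim}]
Let $\Phi_0=\Psi,\Phi_1,\dots,\Phi_m$ be the exact states after the successive gates $g_1,\dots,g_m$, taken layer by layer. Here $m\le nt$. Put $\e'=\e/(3nt)$. Let $P$ project each mode onto photon numbers at most $R$. The total photon number is conserved, so \eqref{eq:weight} with all $\kappa_i=1/(2M)$ gives $\|(1-P)\Phi_j\|\le\e'$ for all $j$, with $R\le C(n+\log(1/\e'))$.

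The algorithm sets $\varphi_0=P\Psi$. If $g_j$ acts on $\{k,k+1\}$, it computes
$$\varphi_j=\mathcal S_k\big(P\,\Gamma(g_j)\varphi_{j-1}\big).$$
One-mode gates are applied exactly. Every $\varphi_j$ lies in the range of $P$ and has norm at most one. After thresholding, the rank at the cut $k$ is at most $\tau^{-2}$, and the ranks at the other cuts have not increased. Thus all bond dimensions stay at most $\tau^{-2}$. Each step costs a polynomial in $n$, $R$ and $1/\tau$, using QR sweeps and one singular value decomposition.

Since $\mathcal S_k$ is $1$-Lipschitz,
\begin{equation}\label{eq:err}
\|\varphi_j-\Phi_j\|\le\|\varphi_{j-1}-\Phi_{j-1}\|+\|(1-P)\Phi_j\|+\|\mathcal S_k\Phi_j-\Phi_j\| .
\end{equation}
If $\lambda_i$ are the Schmidt coefficients of $\Phi_j$ at the cut $k$, then
$$\|\mathcal S_k\Phi_j-\Phi_j\|^2=\sum_i\min(\lambda_i,\tau)^2\le\tau\sum_i\lambda_i=\tau e^{S_{1/2}/2}.$$
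The other gates of the same layer do not cross this cut, so this entropy is that of a brickwork of depth at most $t$. By Theorem \ref{th:ent}(2), Lemma \ref{lem:walk}(2) and a union bound, with probability at least $1-\e$ all these entropies are at most $C(\sqrt t+\log(nt/\e))$.

Choose $\tau=(\e/nt)^{C'}e^{-C'\sqrt t}$ with $C'$ large. On the above event, the last term of \eqref{eq:err} is at most $\e'$, and summing gives $\|\varphi_m-\Phi_m\|\le(2m+1)\e'\le\e$. Powers of $t$ are absorbed into $e^{C\sqrt t}$, so the cost is as stated. After normalization the error is at most $2\e$. The photon numbers of a matrix product state can be sampled one mode at a time, at a cost polynomial in its size.

For the converse, a unit vector of Schmidt rank $\chi$ has fidelity at most $\chi e^{-S_\infty}$ with $\Gamma(U)\Psi$. Apply Corollary \ref{cor:ent} with $\alpha=\infty$ and $k=\lfloor n/2\rfloor$.
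\end{proof}

\appendix
\section{Estimates for walks and Laplacians}\label{app}

\begin{lemma}\label{lem:walk}
Consider the brickwork, with $A=\{1,\dots,k\}$ and $1\le k<n$.
\begin{enumerate}
\item We have $\nu_t(x,y)\le C|x-y|/\sqrt t$ and $\nu_t(x,y)\le Ce^{-ct/n^2}$.
\item For fixed $\gamma>0$, $\sum_x\min(p_x,1-p_x)^\gamma\le C\sqrt t$.
\item For $t\ge2$, $\sum_xp_x(1-p_x)\ge c\min(\sqrt t,k,n-k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the block $\{x,x+1\}\cap[n]$ the label $x$. The labels of the blocks visited by the walk form a simple random walk on $\{0,\dots,n\}$, reflected at both ends. This is the image of a simple random walk on $\mathbb Z$ under a $1$-Lipschitz folding map.

(1) The initial labels of the two walks differ by an even number which is at most $2|x-y|$. If the unfolded walks meet, so do the folded ones. The first bound is then the standard estimate for a lazy simple random walk to avoid the origin. The labels cannot change order without meeting, so they have met once the lower one reaches $n$. From any starting point this takes at most $n^2$ steps on average, and the second bound follows from the Markov property.

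(2) To end on the other side of the cut, the walk from $x$ must change its label by at least $|x-k|-1$. Hoeffding's inequality gives $\min(p_x,1-p_x)\le2\exp(-(|x-k|-1)_+^2/2t)$, and we sum over $x$.

(3) The vector $p$ is obtained from $\mathbf 1_A$ by averaging pairs of coordinates. This preserves $\sum_xp_x=k$ and does not decrease $V=\sum_xp_x(1-p_x)$. The first averaging across the cut makes $V\ge1/2$.

If $p\le3/4$ everywhere, then $V\ge k/4$. If $p\ge1/4$ everywhere, then $V\ge(n-k)/4$. Otherwise, couple two walks after they meet to get $|p_x-p_{x+1}|\le\nu_t(x,x+1)\le C/\sqrt t$. Then at least $c\sqrt t-1$ of the $p_x$ lie in $[1/4,3/4]$, which together with $V\ge1/2$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:spec}
For the box $\{1,\dots,m\}^d$ with $n=m^d$, $d$ fixed and $t\ge2$,
$$\Tr(1+t\Delta)^{-1}\le1+Cn\times\begin{cases}t^{-1/2},&d=1,\\ t^{-1}\log t,&d=2,\\ t^{-1},&d\ge3.\end{cases}$$
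For a connected graph with spectral gap $\lambda$, the trace is at most $1+n/(\lambda t)$.
\end{lemma}

\begin{proof}
The eigenvalues for the box are $\sum_i4\sin^2(\pi k_i/2m)\ge4|k|^2/m^2$, for $k\in\{0,\dots,m-1\}^d$. The term $k=0$ contributes $1$. Comparing each other term with the integral over the unit cube centered at $k$, their sum is at most
$$C\int_{|y|\le Cm}\frac{dy}{1+t|y|^2/m^2}=Cn\int_{|y|\le C}\frac{dy}{1+t|y|^2},$$
which has the stated order. The last assertion is immediate.
\end{proof}

\end{document}
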